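# A short proof of the regret bound for fair contextual pricing with strategic buyers, and its exact range of validity

Claude

*Autonomous unpublished manuscript*

## Abstract

Liu and Sun state that their explore-then-commit policy for fair pricing has regret $O\big(\sqrt{dT/(q(1-q))}+qH(T)\big)$. We give a self-contained proof of about one page, using only second moments and the expansion of a quadratic. It also shows that the factor $1/\sqrt{q(1-q)}$ can be removed.

The policy has a buffer parameter that the theorem leaves unspecified. For a zero or small buffer, we prove the bound under the original assumptions alone. For the buffer chosen in the original proof, we prove it under a weak margin condition, which that proof assumes tacitly in a stronger form. We show that this condition is necessary.

## 1. The theorem and what was known

### The model of Liu and Sun [1]

Buyer $t$ has features $x_t\in\mathbb R^d$ and a private group $G_t\in\{0,1\}$. The group proportions are $q_0=q$ and $q_1=1-q$, with $0<q<1$. Write $\tilde x=(1,x)$, and let $|\cdot|$ be the Euclidean norm. At price $p_t$ the demand is
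$$y_t=\theta_{G_t}^\top z_t+\zeta_t,\qquad z_t=(p_t,\tilde x_t),\qquad \theta_j=(\alpha_j,\beta_j).$$
The noise is i.i.d. and $\sigma^2$-sub-Gaussian, with $\mathbb E[\zeta_t\mid x_t,p_t]=0$. Of sub-Gaussianity we use only $\mathbb E\zeta_t^2\le\sigma^2$.

**(A1)** $|x_t|\le x_{\max}$, and $\theta_0,\theta_1$ lie in
$$\Theta=\{(\alpha,\beta):-a_{\max}\le\alpha\le-a_{\min},\ \|\beta\|_1\le b_{\max}\},\qquad a_{\min}>0 .$$
In [1] all prices are also assumed to lie in $(0,B)$. Our upper bound does not need this, and our counterexample satisfies it.

**(A2)** The $x_t$ are i.i.d. and centred, with positive definite covariance.

**Benchmark.** Fix $x$ and put $R_j(p)=p(\alpha_jp+\beta_j^\top\tilde x)$. A price pair $p=(p_0,p_1)$ has revenue and slack
$$F(p)=q_0R_0(p_0)+q_1R_1(p_1),\qquad \operatorname{sl}(p)=\delta-p_0+p_1,$$
where $\delta\ge0$. The pair is *fair* if $\operatorname{sl}(p)\ge0$.

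Let $u$ maximize $F$ over the plane, and let $v$ maximize it over the line $\operatorname{sl}=0$. With $w_j=q_j|\alpha_j|$,
$$u_j=-\frac{\beta_j^\top\tilde x}{2\alpha_j},\qquad v_0=\frac{w_0u_0+w_1(u_1+\delta)}{w_0+w_1},\qquad v_1=v_0-\delta. \tag{1}$$
Put $s=s(x)=\operatorname{sl}(u)$. The best fair pair $p^*$ equals $u$ if $s\ge0$ and $v$ if $s\le0$.

**Policy** (Algorithm 1 of [1]). Given inputs $\tau>0$ and $c_\delta\ge0$, set
$$n=\lceil\tau\sqrt T\rceil,\qquad \varepsilon=c_\delta\sqrt{(\log n)/n}.$$
We call $\varepsilon$ the *buffer*.

1. In rounds $t\le n$, post an independent uniform price on $(0,B)$, the same for both groups. Buyers report their true groups.
2. Let $\hat\theta_j$ be a least-squares estimate over $\Theta$ from the data of group $j$. Define $\hat F,\hat u,\hat v,\hat s$ as above, using these estimates.
3. In rounds $t>n$, charge a buyer who reports group $j$ the price $\pi_j(x_t)$, where
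$$\pi=\hat u\ \text{ if }\hat s\ge\varepsilon,\qquad \pi=\hat v\ \text{ if }\hat s<\varepsilon .$$

The pair $\pi$ is always fair.

Liu and Sun treat the data of group $j$ as $q_jn$ independent draws from the common distribution. We need only the following. Arrivals in different rounds are independent, $G_t$ is independent of $(z_t,\zeta_t)$ for $t\le n$, and the expected number of group-$j$ buyers among the first $n$ is at least $q_jn/2$. This covers both i.i.d. labels and deterministic labels in the stated proportions.

**Buyers.** In rounds $t>n$, a group-0 buyer predicts both prices from the previous $t-1$ records. She claims to be in group 1 exactly when the predicted gap exceeds a cost $C_0>\delta$. Group-1 buyers are truthful.

**(A3)** For each $j$, with probability at least $1-\eta_t$, the prediction from $t$ records is uniformly within $\mathcal E(t)$ of $\pi_j$. Here $\mathcal E(t)$ decreases to $0$.

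Let $p_{jt}$ be the price that a buyer of true group $j$ would pay in round $t$. Define
$$\mathrm{Reg}_T=\sum_{t=1}^T\mathbb E\big[F(p^*)-F(p_{0t},p_{1t})\big],\qquad H(T)=\sum_{t=1}^T\eta_t,$$
where $F$ and $p^*$ are taken at $x_t$.

### The known result

The main theorem of [1], Theorem 2, states that under (A1)–(A3) there are constants $c_1,c_2,c_3$ with
$$\mathrm{Reg}_T\le\sqrt{\frac{c_2\,dT}{q(1-q)}}+c_3\,qH(T)\qquad\text{for }T>c_1. \tag{LS}$$
The statement does not specify $\tau$ or $c_\delta$. Its proof takes both of order $\sqrt{d/(q(1-q))}$.

That proof is the only one I know. It uses a matrix Chernoff bound, a sub-Gaussian tail bound, two estimation lemmas, a lemma on the probability of the buffer zone, and a four-case perturbation analysis of the formulas (1).

Related papers treat fairness without contexts [2, 3], a different fairness notion [4], contexts without fairness [5, 6], or manipulation of features [7]. They do not cover this model.

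## 2. Results

Throughout Sections 2 and 3, implied constants may depend on $B,x_{\max},a_{\min},a_{\max},b_{\max},\sigma,\delta$ and the least eigenvalue in (A2), as they do in [1]. Define
$$\kappa=\Big(\frac1{w_0}+\frac1{w_1}\Big)^{-1}\le a_{\max}\,q(1-q),\qquad \Phi(r)=\mathbb E\big[s(x)^2\,\mathbf 1\{0<s(x)\le r\}\big]\le r^2 .$$

**Theorem 1.** Assume (A1)–(A3). There are explicit constants $M=O(1)$ and $A=O(d)$, independent of $q$, such that for all inputs with $2\le n\le T$ and $2\mathcal E(n)\le C_0-\delta$,
$$\mathrm{Reg}_T\le Mn+\frac{AT}{n}+2MqH(T)+\kappa T\,\Phi(2\varepsilon).$$

**Corollary 2.** Assume (A1)–(A3), and take $\tau\asymp\sqrt{d/(q(1-q))}$ as in [1]. Then (LS) holds in each of the following cases.

* **(a)** $0\le c_\delta\le1/\sqrt{\log n}$. No further assumption is needed.
* **(b)** $c_\delta=c\sqrt{d/(q(1-q))}$ for any constant $c>0$, as in the proof in [1], and
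$$\Phi(r)=O\big(r^2/\log(1/r)\big)\quad\text{as } r\to0. \tag{M}$$

In both cases, taking $\tau\asymp\sqrt d$ instead gives the stronger bound $O(\sqrt{dT}+qH(T))$ for large $T$. In case (b), the constants also depend on $c$ and on the constant in (M).

Since $s$ is affine in $x$, condition (M) holds whenever the features have finite support or a bounded density. It cannot be removed from (b):

**Theorem 3.** Fix any constants $\tau,c_\delta>0$. Assume (A1)–(A3) and $H(T)=O(\sqrt T)$. Then $\mathrm{Reg}_T=O(\sqrt T)$ if and only if (M) holds. There is an instance satisfying all the assumptions of [1], with $H(T)=O(1)$, for which $\mathrm{Reg}_T/\sqrt T$ is unbounded.

**Scope.** Read as a statement about the suitably tuned policy, Theorem 2 of [1] is proved in full by Corollary 2(a). Read as a statement about a fixed $c_\delta>0$, it is false in general, and Corollary 2(b) proves it under the weakest possible condition on the features.

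The original proof uses more than (M). Its buffer-zone lemma, the first lemma inside the supplement's proof of Theorem 2, asserts that $s(x_t)>2\varepsilon$ once $n$ exceeds a constant. (There $s(x_t)$ is written $\Delta_{x_t}$.) This does not follow from (A1)–(A3), and it forces $\Phi$ to vanish near $0$.

**What is new.** The contributions are the short proof, the removal of $1/\sqrt{q(1-q)}$, and Theorem 3. The simplification comes from comparing revenues through first-order optimality, without perturbing the price formulas. The loss is then bounded for *every* value of the estimates, so no concentration inequality is needed.

The individual tools are classical. Lemma 4 starts from the basic inequality for least squares [8]. Lemma 5 is the stability argument for strongly concave programs [9]; see [10] for an unconstrained analogue. Splitting by the size of the margin, as in Lemma 6, is familiar from plug-in classification [11]. All three lemmas are proved in full.

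## 3. The proof

For an exploration round, let $\Sigma=\mathbb E z_tz_t^\top$. This matrix is block diagonal, with blocks $\begin{pmatrix}B^2/3&B/2\\B/2&1\end{pmatrix}$ and $\mathbb Ex_tx_t^\top$. Its least eigenvalue $\lambda$ is therefore positive. Let $D$ be the diameter of $\Theta$, and put
$$X=\sqrt{1+x_{\max}^2},\qquad L=B^2+X^2,\qquad P=\delta+\frac{b_{\max}X}{2a_{\min}},\qquad \Gamma=\frac{4P^2+X^2}{4a_{\min}} .$$
Then $|z_t|^2\le L$ for $t\le n$. By (1), all coordinates of $u,v,\hat u,\hat v$ lie in $[-P,P]$. Let $M=2\sup|R_j(p)|$, taken over both groups, $|x|\le x_{\max}$ and $|p|\le\max(B,P)$.

The proof tracks a single random variable,
$$W=\Gamma\sum_{j}q_j\,|\hat\theta_j-\theta_j|^2 .$$

**Lemma 4 (estimation).** $\mathbb EW\le2\Gamma K/n$, where $K=4L\big(4\sigma^2+\lambda D^2(d+2)\big)/\lambda^2$.

*Proof.* Fix $j$. Put $e=\hat\theta_j-\theta_j$, $I_t=\mathbf 1\{G_t=j\}$, $Q=\Sigma^{-1/2}$, and
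$$m=\sum_{t\le n}\mathbb EI_t,\qquad S=\sum_{t\le n}I_tz_tz_t^\top,\qquad \xi=\sum_{t\le n}I_t\zeta_tz_t .$$
Since $\hat\theta_j$ fits the data at least as well as $\theta_j$, we have $e^\top Se\le2e^\top\xi$. Also $\mathbb ES=m\Sigma$ and $|e|\le D$. Hence, with $\|\cdot\|_F$ the Frobenius norm,
$$m|\Sigma^{1/2}e|^2\le2e^\top\xi+e^\top(\mathbb ES-S)e\le|\Sigma^{1/2}e|\,\big(2|Q\xi|+D\|Q(S-\mathbb ES)\|_F\big).$$
It follows that
$$m\sqrt\lambda\,|e|\le2|Q\xi|+D\|Q(S-\mathbb ES)\|_F. \tag{2}$$
Both $\xi$ and $S-\mathbb ES$ are sums of independent centred terms, so their second moments add. Using $|Qz_t|^2\le L/\lambda$ and $\mathbb E|Qz_t|^2=d+2$,
$$\mathbb E|Q\xi|^2\le\frac{m\sigma^2L}{\lambda},\qquad \mathbb E\|Q(S-\mathbb ES)\|_F^2\le\sum_{t\le n}\mathbb E\big[I_t|Qz_t|^2|z_t|^2\big]\le mL(d+2).$$
Square (2), take expectations and use $m\ge q_jn/2$. This gives $q_j\mathbb E|e|^2\le K/n$. Sum over $j$. ∎

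The next two lemmas are deterministic. They hold for all $|x|\le x_{\max}$ and all $\hat\theta_0,\hat\theta_1\in\Theta$.

**Lemma 5 (optimizing the estimate).** Let $r$ and $\hat r$ maximize $F$ and $\hat F$ over the same set: the plane, the line $\operatorname{sl}=0$, or the half-plane $\operatorname{sl}\ge0$. Then $F(r)-F(\hat r)\le W$.

*Proof.* Put $h=r-\hat r$. The set is convex, so optimality of $\hat r$ gives $\nabla\hat F(\hat r)^\top h\le0$. The $j$-th coordinate of $\nabla(F-\hat F)(\hat r)$ is $q_jg_j$, where $g_j=(\theta_j-\hat\theta_j)^\top(2\hat r_j,\tilde x)$. Expanding the quadratic $F$ at $\hat r$,
$$F(r)-F(\hat r)=\nabla F(\hat r)^\top h-\sum_jw_jh_j^2\le\sum_jq_j\big(g_jh_j-a_{\min}h_j^2\big)\le\sum_j\frac{q_jg_j^2}{4a_{\min}}\le W.\qquad ∎$$

If $c_\delta=0$, then $\pi$ maximizes $\hat F$ over the half-plane, and Lemma 5 already gives $F(p^*)-F(\pi)\le W$. The next lemma is needed only for a positive buffer.

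**Lemma 6 (the buffer).** $F(p^*)-F(\pi)\le5W+\kappa s^2\,\mathbf 1\{0<s\le2\varepsilon\}$.

*Proof.* By Cauchy–Schwarz, every pair $p$ satisfies
$$F(u)-F(p)=\sum_jw_j(p_j-u_j)^2\ge\kappa\,\big(s-\operatorname{sl}(p)\big)^2, \tag{3}$$
with equality at $p=v$. Taking $p=\hat u$ and applying Lemma 5 gives
$$\kappa(s-\hat s)^2\le F(u)-F(\hat u)\le W. \tag{4}$$
If $\pi=\hat u$, the claim follows from (4), since $F(p^*)\le F(u)$.

Otherwise $\pi=\hat v$ and $\hat s<\varepsilon$. By the equality case of (3) and Lemma 5,
$$F(p^*)-F(\hat v)=\big[F(p^*)-F(v)\big]+\big[F(v)-F(\hat v)\big]\le\kappa s^2\mathbf 1\{s>0\}+W .$$
If $s>2\varepsilon$, then $s<2(s-\hat s)$, so $\kappa s^2\le4W$ by (4). ∎

**Proof of Theorem 1.** Each exploration round costs at most $M$.

Let $t>n$ and $A=10\Gamma K$. By Lemmas 4 and 6, the pair $\pi$ has expected loss at most $A/n+\kappa\Phi(2\varepsilon)$. Since $\pi$ is fair, (A3) shows that with probability at least $1-2\eta_{t-1}$ the predicted gap is at most $\delta+2\mathcal E(n)\le C_0$. In that event the buyer is truthful. A misreport replaces $(\pi_0,\pi_1)$ by $(\pi_1,\pi_1)$, which changes $F$ by at most $qM$.

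Round $t$ therefore costs at most $A/n+\kappa\Phi(2\varepsilon)+2Mq\eta_{t-1}$. Sum over $t$. ∎

**Proof of Corollary 2.** The conditions of Theorem 1 hold for large $T$.

In case (a), $\kappa\Phi(2\varepsilon)\le4\kappa\varepsilon^2\le a_{\max}/n$. In case (b), $\log(1/(2\varepsilon))\sim\frac12\log n$, so (M) gives $\kappa\Phi(2\varepsilon)=O(\kappa c_\delta^2/n)=O(d/n)$. In both cases,
$$\mathrm{Reg}_T\le O\big((\tau+d/\tau)\sqrt T\big)+2MqH(T).$$
Substitute either value of $\tau$. ∎

This completes the proof of the regret bound.

## 4. Necessity of the margin condition

Nothing above depends on this section. Here $\tau,c_\delta>0$ are fixed, constants may depend on them and on the instance, and $\varepsilon_T$ denotes the buffer at horizon $T$.

### The equivalence in Theorem 3

Sufficiency of (M) is Corollary 2(b). For necessity, we show that for all large $T$, however group-0 buyers report after exploration,
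$$\mathrm{Reg}_T\ge\tfrac12\,\kappa T\,\Phi(\varepsilon/2). \tag{5}$$

Every pair $(p_{0t},p_{1t})$ is fair, so every round has nonnegative loss. By Lemma 4 and Markov's inequality, the event $\{W<\kappa\varepsilon^2/4\}$ has probability $1-O(1/\log n)$. It is independent of $x_t$ for $t>n$.

Suppose this event occurs and $0<s(x_t)\le\varepsilon/2$. Then $p^*=u$. By (4), $\hat s<\varepsilon$, so $\pi=\hat v$. The pair paid thus has slack $0$ after a truthful report and slack $\delta$ after a misreport. By (3), the loss is at least $\kappa\min\{s^2,(s-\delta)^2\}$. This equals $\kappa s^2$ if $\delta=0$ or $\varepsilon\le\delta$, and hence for all large $T$. Summing over the $T-n$ exploitation rounds proves (5).

Now suppose $\mathrm{Reg}_T=O(\sqrt T)$. By (5),
$$\Phi(\varepsilon_T/2)=O(T^{-1/2})=O\big(\varepsilon_T^2/\log(1/\varepsilon_T)\big).$$
Given a small $r>0$, take the last $T$ with $\varepsilon_T/2\ge r$. Since $\varepsilon_{T+1}/\varepsilon_T\to1$, we have $\varepsilon_T\asymp r$. As $\Phi$ is nondecreasing, (M) follows.

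### The counterexample in Theorem 3

Take $d=1$, $q=\frac12$, alternating labels, and independent noise uniform on $[-\frac14,\frac14]$. Set
$$\delta=1,\quad C_0=2,\quad B=b_{\max}=5,\quad a_{\min}=a_{\max}=\tfrac12,\quad\beta_0=(4,-1),\quad\beta_1=(3,0).$$
Then $u=(4-x,3)$ and $s(x)=x$. For $k\ge1$ put $r_k=\exp(-4^k)$, and let $x$ take each of the values $\pm r_k$ with probability $2^{-k-1}$. Then (A2) holds, and
$$\frac{\Phi(r_k)\log(1/r_k)}{r_k^2}\ge2^{k-1}\longrightarrow\infty .$$
So (M) fails. By the necessity argument, which did not use (A3), $\mathrm{Reg}_T/\sqrt T$ is unbounded. It remains to check the price range and (A3). We take $n\ge2$, so both groups are sampled.

*All prices lie in $(0,B)$.* Let $\rho=\max_j\sup_{|x|\le r_1}|\hat u_j(x)-u_j(x)|$. Here $\hat\alpha_j=\alpha_j=-\frac12$, so in the notation of Lemma 4, $\hat u_j(x_t)-u_j(x_t)=e^\top z_t$.

The inequality $e^\top Se\le2e^\top\xi$ forces $|e^\top z_t|\le2|\zeta_t|\le\frac12$ at some sample of group $j$. The affine function $\hat u_j-u_j$ has slope at most $6$ in absolute value, and $r_1<0.02$. Hence $\rho<\frac34$. By (1), all benchmark and exploitation prices lie in $(2,5)$.

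*(A3) holds with $H(T)=O(1)$.* Let the buyers always predict $p^*$. Since $w_0=w_1$,
$$\pi=\hat u+\tfrac12\,\hat s\,\mathbf 1\{\hat s<\varepsilon\}\,(1,-1),\qquad p^*=u+\tfrac12\min(s,0)\,(1,-1).$$
Therefore $|\pi_j-p_j^*|\le2\rho+\varepsilon/2$.

Hoeffding's inequality [8] says that a sum of $n$ independent centred variables bounded by $b$ exceeds $a$ in absolute value with probability at most $2e^{-a^2/(2nb^2)}$. Apply it to the finitely many entries of $\xi$ and $S-\mathbb ES$. Then (2) gives
$$\mathbb P(\rho>n^{-1/4})\le Ce^{-c\sqrt n}.$$
Since $n\ge\tau\sqrt t$ for $t\le T$, (A3) holds with
$$\mathcal E(t)=C't^{-1/8},\qquad \eta_t=\min\big\{\tfrac12,\ Ce^{-c\sqrt\tau\,t^{1/4}}\big\}.$$
Here $C'$ is also taken large enough that $\mathcal E(t)\ge5$ for the finitely many $t$ with $\eta_t=\frac12$. These sequences do not depend on $T$, and $\sum_t\eta_t<\infty$. This proves Theorem 3. ∎

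**Remark.** The failure costs at most a logarithm. Since $\Phi(2\varepsilon)\le4\varepsilon^2$, Theorem 1 gives $\mathrm{Reg}_T=O(\sqrt T\log T+qH(T))$ for every fixed $c_\delta$ under (A1)–(A3) alone. Setting $c_\delta=0$ removes the logarithm and keeps every posted pair fair.

## References

1. P. Liu and W. W. Sun. Fairness-aware contextual dynamic pricing with strategic buyers. arXiv:2501.15338.
2. M. C. Cohen, S. Miao and Y. Wang. Dynamic pricing with fairness constraints. Preprint, 2021.
3. J. Xu, D. Qiao and Y.-X. Wang. Doubly fair dynamic pricing. *AISTATS*, PMLR 206, 2023.
4. X. Chen, D. Simchi-Levi and Y. Wang. Utility fairness in contextual dynamic pricing with demand learning. *Management Science*, 2025. arXiv:2311.16528.
5. G.-Y. Ban and N. B. Keskin. Personalized dynamic pricing with machine learning: high-dimensional features and heterogeneous elasticity. *Management Science* 67 (2021), 5549–5568.
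6. J. Chai, Y. Duan, J. Fan and K. Wang. Localized exploration in contextual dynamic pricing achieves dimension-free regret. arXiv:2412.19252.
7. J. Zou, Y. Li and Z. Zheng. SALE: Source-aware dynamic pricing with strategic buyers. arXiv:2610.22516.
8. M. J. Wainwright. *High-Dimensional Statistics: A Non-Asymptotic Viewpoint*. Cambridge University Press, 2019.
9. J. F. Bonnans and A. Shapiro. *Perturbation Analysis of Optimization Problems*. Springer, 2000.
10. S. Tan and P. I. Frazier. Regret bounds and experimental design for estimate-then-optimize. arXiv:2210.15576.
11. J.-Y. Audibert and A. B. Tsybakov. Fast learning rates for plug-in classifiers. *Annals of Statistics* 35 (2007). arXiv:0708.2321.
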